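\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Kelvin--Voigt damping without Carleman estimates]{Logarithmic stabilization for the wave equation with singular Kelvin--Voigt damping, without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation in a bounded domain with a discontinuous Kelvin--Voigt damping acting on an arbitrary nonempty open subset. Ammari, Hassine and Robbiano showed that the energy of regular solutions decays logarithmically, and Burq gave a shorter proof based on the classical Carleman estimates. We give an elementary and self-contained proof, with the same rate. The main point is that the Poisson extension of an approximate eigenfunction is close to a function with separated variables, with an error controlled by the $H^{-1}$ norm of the source. A three-ball inequality for harmonic functions then gives the resolvent estimate at all frequencies at once, and Plancherel's theorem gives the decay.
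\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A vibrating body can lose energy through friction with its surroundings or through friction inside its material. The first mechanism is modelled by a viscous term $a\,\partial_t u$. It gives exponential decay under the geometric control condition \cite{BLR}, and logarithmic decay without any geometric condition \cite{Lebeau}. The second is modelled by the Kelvin--Voigt term $-\dv(a\nabla\partial_t u)$, which is unbounded in the energy space and is sensitive to the regularity of $a$. Exponential decay holds for suitable coefficients that are effective near the boundary \cite{LiuRao,Tebou}, but a jump of $a$ destroys it already in dimension one \cite{LiuLiu}.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with boundary $\Gamma$ of class $C^2$, and let $\omega\subset\Omega$ be open and nonempty. We consider the system
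\begin{align}
\partial_t^2u-\Delta u-\dv(a(x)\nabla\partial_tu)&=0 &&\text{in }\Omega\times(0,+\infty),\label{wave1}\\
u&=0&&\text{on }\Gamma\times(0,+\infty),\label{wave2}\\
u(\cdot,0)=u^0,\quad \partial_tu(\cdot,0)&=u^1&&\text{in }\Omega,\label{wave3}
\end{align}
where, for some constant $d>0$,
\begin{equation}\label{hyp}
a\in L^\infty(\Omega),\qquad a\ge0\ \text{ in }\Omega,\qquad a\ge d\ \text{ in }\omega.
\end{equation}
This includes the singular damping $a=d\,\mathbf{1}_\omega$. The energy of a solution is
\[
E(u,t)=\frac12\int_\Omega\left(|\nabla u(x,t)|^2+|\partial_tu(x,t)|^2\right)\ud x .
\]
With the generator $\cA$ defined in Section \ref{wellposed}, we prove the following.

\begin{thm}\label{main}
Assume \eqref{hyp}. For every integer $k\ge1$ there is $C>0$ such that, whenever $(u^0,u^1)\in\cD(\cA^k)$, the solution of \eqref{wave1}--\eqref{wave3} obeys
\[
E(u,t)\le\frac{C}{(\ln(2+t))^{2k}}\,\|(u^0,u^1)\|_{\cD(\cA^k)}^2,\qquad\forall\,t>0.
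\]
\end{thm}

For $a=d\,\mathbf{1}_\omega$ with $\partial\omega$ smooth, this is the main theorem of Ammari, Hassine and Robbiano \cite{AHR}. They treat the resolvent equation as a transmission problem and derive a Carleman estimate at the interface by pseudo-differential calculus. Robbiano and Zhang \cite{RZ} obtained a weaker logarithmic rate for smooth $a$. Under \eqref{hyp}, the theorem is due to Burq \cite{BurqKV}, who also showed that the rate is in general optimal.

Burq's proof is the simplest that we know of. It regards the damping term as an $H^{-1}$ source in the Helmholtz equation, and we keep this idea. It then requires four ingredients, none of which is used here:
\begin{enumerate}
\item the Carleman estimates up to the boundary of \cite{LR,Burq98};
\item an auxiliary absorbing operator and a duality argument, to pass from $L^2$ sources to $H^{-1}$ sources;
\item a Fredholm argument and a separate compactness argument at bounded frequencies;
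\item the theorem of \cite{Burq98} (see also \cite{BD}) that turns resolvent bounds into decay rates.
\end{enumerate}

We replace (1) and (2) by one observation. For $\mu\ge0$, the Poisson extension $h(\cdot,s)=\e^{-s\sqrt{-\Delta}}u$ of a function $u\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{key}
\|h(\cdot,s)-\e^{-\mu s}u\|_{L^2(\Omega)}\le s\,\|(\Delta+\mu^2)u\|_{H^{-1}(\Omega)},\qquad s\ge0.
\end{equation}
Hence, if $u$ and the source are small in the appropriate norms, the harmonic function $h$ is small on a solid cylinder, and the three-ball inequality for harmonic functions is all the unique continuation we need. The resulting estimate holds at every frequency. Moreover, an a priori bound already implies the decay by Plancherel's theorem, so we never invert $\cA-i\mu$. This removes (3) and (4).

What we contribute is this use of \eqref{key} and the short argument built around it. The other tools are known, and we prove them in full.
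\begin{itemize}
\item Lemma \ref{three} is Almgren's monotonicity of the frequency (see \cite{GL}), in the form for star-shaped sets of \cite{AEK,KN}. Our computation and its use in Lemma \ref{interp} follow Phung \cite{Phung}, and the balls at the boundary are chosen as in \cite{AEWZ}.
\item Adding a variable to obtain a harmonic function is a classical device \cite{LR}. Burq and Moyano \cite{BM} deduce the version of Proposition \ref{helm} with an $L^2$ source from the Lebeau--Robbiano spectral inequality. The usual proof of that inequality needs, in addition, a stability estimate from Cauchy data on $\{s=0\}$, which \eqref{key} avoids.
\item Cutting off an orbit in time and applying Plancherel's theorem is a method of \cite{BZ,HS,Wei}. A splitting into low and high time frequencies is used for decay rates in \cite{CS}.
\end{itemize}

Section \ref{wellposed} sets up the semigroup. Section \ref{helmholtz} proves an estimate for the Helmholtz equation. Section \ref{stab} deduces the resolvent estimate and Theorem \ref{main}.

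\section{Well-posedness}\label{wellposed}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The space $H^1_0(\Omega)$ carries the norm $\|\nabla u\|$, and $H^{-1}(\Omega)$ carries the dual norm $\|\cdot\|_{-1}$. On the energy space $\cH=H^1_0(\Omega)\times L^2(\Omega)$ we define
\begin{gather*}
\cA(u,v)=\big(v,\ \Delta u+\dv(a\nabla v)\big),\\
\cD(\cA)=\{(u,v)\in H^1_0(\Omega)\times H^1_0(\Omega):\ \Delta u+\dv(a\nabla v)\in L^2(\Omega)\},
\end{gather*}
and we put $\|U\|_{\cD(\cA^k)}=\sum_{j=0}^k\|\cA^jU\|_\cH$. The following fact is standard.

\begin{prop}
The operator $\cA$ is the generator of a strongly continuous contraction semigroup on $\cH$.
\end{prop}

\begin{proof}
For $U=(u,v)\in\cD(\cA)$, an integration by parts gives
\begin{equation}\label{diss}
\re\langle\cA U,U\rangle_\cH=-\|\sqrt a\,\nabla v\|^2\le0 .
\end{equation}
Given $(f,g)\in\cH$, the Lax--Milgram theorem provides $v\in H^1_0(\Omega)$ such that $v-\dv((1+a)\nabla v)=g+\Delta f$. Then $U=(v+f,v)$ lies in $\cD(\cA)$ and $U-\cA U=(f,g)$. So $\cA$ is maximal dissipative, and the Lumer--Phillips theorem \cite[Theorems 1.4.3 and 1.4.6]{Pazy} applies.
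\end{proof}

The solution of \eqref{wave1}--\eqref{wave3} is given by $(u,\partial_tu)(t)=\e^{t\cA}(u^0,u^1)$, and $E(u,t)=\frac12\|\e^{t\cA}(u^0,u^1)\|_\cH^2$.

\section{Helmholtz estimate}\label{helmholtz}

Fix an open ball $\omega_0$ with $\overline{\omega}_0\subset\omega$. Set $Z=\Omega\times(0,3)\subset\R^{N}$, where $N=n+1$, and $\Sigma=\Gamma\times(0,3)$. Let $\nu$ be the outer unit normal on $\Sigma$. We denote by $\cS$ the space of real functions $h\in H^2(Z)$ that are harmonic in $Z$ and vanish on $\Sigma$. In the next two lemmas, derivatives are taken in all $N$ variables $X=(x,s)$.

We call an open ball $B(X_0,R)\subset\R^n\times(0,3)$ \emph{admissible} if $X_0\in Z$ and
\begin{equation}\label{star}
(X-X_0)\cdot\nu(X)\ge0,\qquad\forall\,X\in\Sigma\cap B(X_0,R).
\end{equation}
In particular, every ball contained in $Z$ is admissible.

\begin{lem}\label{three}
Let $B(X_0,R)$ be admissible and $h\in\cS$. Put $Z_r=Z\cap B(X_0,r)$ and $m(r)=\int_{Z_r}h^2$. Then, for $0<r_1<r_2<R$,
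\[
m(r_2)\le m(r_1)^{\alpha}\,m(R)^{1-\alpha},\qquad \alpha=\frac{\ln(R/r_2)}{\ln(R/r_1)}.
\]
\end{lem}

\begin{proof}
Move the origin to $X_0$. We may assume $h\not\equiv0$, and then $m>0$ because $h$ is analytic in the connected set $Z$. For $0<r<R$ let $\rho=(r^2-|X|^2)_+$ and
\[
I(r)=\int_Z\rho\,|\nabla h|^2,\qquad\text{so that}\qquad I'(r)=2r\int_{Z_r}|\nabla h|^2 .
\]
Testing $\Delta h=0$ against $\rho h\in H^1_0(Z)$ gives
\begin{equation}\label{green}
I=2\int_{Z_r}h\,X\cdot\nabla h .
\end{equation}
Extended by zero, $h$ belongs to $H^1(B(0,R))$. The divergence theorem for $h^2X$ on $B(0,r)$ therefore shows that $m$ is of class $C^1$, with
\begin{equation}\label{mass}
rm'=Nm+I .
\end{equation}

Next consider the field $V=\rho\left(|\nabla h|^2X-2(X\cdot\nabla h)\nabla h\right)$, which belongs to $W^{1,1}(Z)$ and vanishes outside $Z_r$. Since $h$ is harmonic, in $Z_r$ we have
\begin{align*}
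\dv V&=(N-2)\rho|\nabla h|^2-2|X|^2|\nabla h|^2+4(X\cdot\nabla h)^2\\
&=(N\rho-2r^2)|\nabla h|^2+4(X\cdot\nabla h)^2 .
\end{align*}
On $\Sigma$ the gradient of $h$ is normal, so $V\cdot\nu=-\rho\,(X\cdot\nu)(\partial_\nu h)^2\le0$ by \eqref{star}. Thus $\int_Z\dv V\le0$. Together with \eqref{green} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{rellich}
rI'\ \ge\ NI+4\int_{Z_r}(X\cdot\nabla h)^2\ \ge\ NI+\frac{I^2}{m}.
\end{equation}
By \eqref{mass} and \eqref{rellich}, $I'm\ge Im'$. Hence $rm'/m=N+I/m$ is nondecreasing. This means that $\ln m$ is a convex function of $\ln r$, which is the assertion.
\end{proof}

\begin{lem}\label{interp}
There are $C>0$ and $\theta\in(0,1]$ such that
\[
\|h\|_{L^2(\Omega\times(1,2))}\le C\,\|h\|_{L^2(\omega_0\times(0,3))}^{\theta}\,\|h\|_{L^2(Z)}^{1-\theta},\qquad\forall\,h\in\cS .
\]
\end{lem}

\begin{proof}
By homogeneity we consider only those $h\in\cS$ with $\|h\|_{L^2(Z)}=1$. Put $\eta(h)=\|h\|_{L^2(\omega_0\times(0,3))}\le1$. Call a point of $\R^N$ \emph{good} if there are a neighborhood $W$ of it and an exponent $\theta\in(0,1]$ such that $\|h\|_{L^2(W\cap Z)}\le\eta(h)^\theta$ for all these $h$. The points of $\omega_0\times(0,3)$ are good. By Lemma \ref{three}, with $r_1$ small and $m(R)\le1$, if the center of an admissible ball is good, then so is every point of that ball.

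Suppose $B(X,3r)\subset Z$. For any $Y\in B(X,r)$, the ball $B(Y,2r)$ is admissible and contains $B(X,r)$. So either all points of $B(X,r)$ are good, or none is. Since $Z$ is connected, all points of $Z$ are good.

Now let $P\in\Sigma$ and $X_0=P-r\nu(P)$, which lies in $Z$ for small $r>0$. Since $\Gamma$ is of class $C^2$, for $X\in\Sigma\cap B(X_0,2r)$ we have
\[
(X-X_0)\cdot\nu(X)=(X-P)\cdot\nu(X)+r\,\nu(P)\cdot\nu(X)=r+O(r^2).
\]
So $B(X_0,2r)$ is admissible for small $r$. It contains $P$, and hence $P$ is good.

To conclude, cover the compact set $\overline\Omega\times[1,2]$ by finitely many of the neighborhoods $W$, and take the smallest of their exponents.
\end{proof}

We can now prove the estimate that Burq \cite[Section 3]{BurqKV} derives from Carleman inequalities.

\begin{prop}\label{helm}
There is $C>0$ such that, for all $\mu\in\R$ and $u\in H^1_0(\Omega)$,
\begin{equation}\label{helmest}
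\|u\|\le C\e^{C|\mu|}\left(\|(\Delta+\mu^2)u\|_{-1}+\|u\|_{L^2(\omega_0)}\right).
\end{equation}
\end{prop}

\begin{proof}
Let $(e_j)$ be a real orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions, with $-\Delta e_j=\lambda_j^2e_j$ and $0<\lambda_1\le\lambda_2\le\cdots$. Since $\Gamma$ is of class $C^2$, each $e_j$ belongs to $H^2(\Omega)$. We may assume that $\mu\ge0$ and that $u$ is real. By density in $H^1_0(\Omega)$ and homogeneity, we may also assume that $u=\sum c_je_j$ is a finite sum with $\|u\|=1$. Then
\[
h(x,s)=\sum c_j\,\e^{-\lambda_js}e_j(x)
\]
belongs to $\cS$, and $\|h(\cdot,s)\|\le1$ for $s\ge0$. We have
\[
|\e^{-\lambda_js}-\e^{-\mu s}|\le s|\lambda_j-\mu|\le s\,\frac{|\lambda_j^2-\mu^2|}{\lambda_j},
\qquad
\|(\Delta+\mu^2)u\|_{-1}^2=\sum\frac{|\lambda_j^2-\mu^2|^2}{\lambda_j^2}\,c_j^2 ,
\]
and \eqref{key} follows from Parseval's identity.

Let $\delta$ denote the sum in parentheses in \eqref{helmest}. By \eqref{key},
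\[
\|h(\cdot,s)\|_{L^2(\omega_0)}\le3\delta\quad(0<s<3),\qquad
\|h(\cdot,s)\|\ge\e^{-2\mu}-2\delta\quad(1<s<2).
\]
Lemma \ref{interp} now gives $\e^{-2\mu}-2\delta\le C\delta^\theta$. So either $\delta\ge1$ or $\e^{-2\mu}\le(C+2)\delta^\theta$. In both cases $1\le(C+2)^{1/\theta}\e^{2\mu/\theta}\delta$, which proves \eqref{helmest}.
\end{proof}

\section{Stabilization result}\label{stab}

We first establish the resolvent estimate, as an a priori bound on the whole imaginary axis, and then deduce the decay from it. Constants denoted by $C$ depend only on $\Omega$, $\omega$ and $a$.

\begin{prop}\label{res}
There is $C_0>0$ such that
\begin{equation}\label{resest}
\|U\|_\cH\le C_0\e^{C_0|\mu|}\,\|(\cA-i\mu)U\|_\cH,\qquad\forall\,\mu\in\R,\ \forall\,U\in\cD(\cA).
\end{equation}
\end{prop}

\begin{proof}
Let $U=(u,v)$ with $\|U\|_\cH=1$, and set
\[
F=(f,g)=(\cA-i\mu)U,\qquad\varepsilon=(1+|\mu|)\,\|F\|_\cH^{1/2}.
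\]
It is enough to show that $1\le C\e^{C|\mu|}\varepsilon$. We may therefore assume $\varepsilon\le\varepsilon_0$, where the constant $\varepsilon_0\le1$ is fixed below. Then $(1+|\mu|)\|F\|_\cH\le\varepsilon$, and \eqref{diss} gives $\|\sqrt a\,\nabla v\|\le\|F\|_\cH^{1/2}\le\varepsilon$. The equation $(\cA-i\mu)U=F$ reads
\[
v=i\mu u+f,\qquad(\Delta+\mu^2)u=g+i\mu f-\dv(a\nabla v).
\]
By \eqref{hyp} and the Poincar\'e inequality, it follows that
\begin{equation}\label{small}
|\mu|\,\|\nabla u\|_{L^2(\omega)}\le C\varepsilon,\qquad\|(\Delta+\mu^2)u\|_{-1}\le C\varepsilon .
\end{equation}
For a fixed $\zeta\in C^\infty(\overline\Omega)$, the function $\zeta\bar u$ is bounded in $H^1_0(\Omega)$ by a constant. Pairing it with $(\Delta+\mu^2)u$, we get
\begin{equation}\label{test}
\left|\mu^2\int_\Omega\zeta|u|^2\ud x-\int_\Omega\nabla u\cdot\nabla(\zeta\bar u)\ud x\right|\le C_\zeta\,\varepsilon .
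\end{equation}

First take $\zeta=1$. This gives
\[
1=\|\nabla u\|^2+\|i\mu u+f\|^2\le3\mu^2\|u\|^2+C_1\varepsilon ,
\]
with $C_1$ independent of $\varepsilon_0$. Choose $\varepsilon_0=\min(1,1/(4C_1))$. Then $|\mu|\,\|u\|\ge\frac12$. Since $\|u\|\le1/\lambda_1$, we also have $|\mu|\ge\lambda_1/2$.

Next take $\zeta\in C_0^\infty(\omega)$ with $\zeta\ge0$ and $\zeta=1$ on $\omega_0$. By \eqref{test}, \eqref{small} and the lower bound on $|\mu|$,
\[
\|u\|_{L^2(\omega_0)}^2\le C\left(\|\nabla u\|_{L^2(\omega)}+\varepsilon\right)\le C\varepsilon .
\]
Proposition \ref{helm} and \eqref{small} now yield
\[
\tfrac12\le|\mu|\,\|u\|\le C|\mu|\,\e^{C|\mu|}\sqrt\varepsilon ,
\]
and squaring gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_0=(u^0,u^1)\in\cD(\cA^k)$ and $U(t)=\e^{t\cA}U_0$. Then $U$ is of class $C^k$ with values in $\cH$ and continuous with values in $\cD(\cA)$, and $\|U^{(j)}(t)\|_\cH\le\|\cA^jU_0\|_\cH$ for $0\le j\le k$.

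Fix a real $\chi\in C_0^\infty(0,1)$ with $\int\chi^2=1$. For $T\ge2$ define
\[
Y(t)=T^{-1/2}\chi(t/T)\,U(t),\qquad G(t)=T^{-3/2}\chi'(t/T)\,U(t),
\]
both extended by zero outside $(0,T)$. Write $\|\cdot\|_2$ for the norm of $L^2(\R;\cH)$. Since $\|U(t)\|_\cH$ is nonincreasing, and by the Leibniz rule,
\begin{equation}\label{bounds}
\|U(T)\|_\cH\le\|Y\|_2,\qquad
\|G\|_2\le\frac{C}{T}\|U_0\|_\cH,\qquad
\|Y^{(k)}\|_2\le C_k\|U_0\|_{\cD(\cA^k)} .
\end{equation}
We have $Y'-\cA Y=G$ on $\R$. As $\cA$ is closed, the Fourier transforms in time satisfy $\widehat Y(\mu)\in\cD(\cA)$ and $(i\mu-\cA)\widehat Y(\mu)=\widehat G(\mu)$.

Let $\Lambda>0$. Using \eqref{resest} when $|\mu|\le\Lambda$, and $\widehat{Y^{(k)}}(\mu)=(i\mu)^k\widehat Y(\mu)$ when $|\mu|>\Lambda$, we obtain
\[
\|\widehat Y(\mu)\|_\cH\le C_0\e^{C_0\Lambda}\|\widehat G(\mu)\|_\cH+\Lambda^{-k}\big\|\widehat{Y^{(k)}}(\mu)\big\|_\cH,\qquad\forall\,\mu\in\R .
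\]
Plancherel's theorem and \eqref{bounds} then give
\[
\|U(T)\|_\cH\le C_k\left(\frac{\e^{C_0\Lambda}}{T}+\frac1{\Lambda^{k}}\right)\|U_0\|_{\cD(\cA^k)} .
\]
With $\Lambda=(\ln T)/(2C_0)$, the factor in parentheses equals $T^{-1/2}+(2C_0/\ln T)^{k}$, which is at most $C_k(\ln(2+T))^{-k}$. Since $E(u,T)=\frac12\|U(T)\|_\cH^2$, the theorem follows for times $T\ge2$. For smaller times it follows from $E(u,t)\le E(u,0)$.
\end{proof}

\end{document}
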